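\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}
\title[Best constants for fractional superharmonic functions]{Best constants and symmetry in interpolation inequalities for fractional superharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best constant and all the maximizers in the $L^2$ interpolation inequality between a function, its gradient and its Laplacian, for superharmonic functions and for fractional superharmonic functions of order $\frac12$, $1$ and $\frac32$. The result holds in every admissible dimension and no symmetry is assumed. The constant is expressed by the first two zeros of a Bessel function.

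We also construct a symmetrization which, in $\R^3$, preserves the $L^2$ norm and the Coulomb energy and lowers every Sobolev norm of order $0<s\le1$. It gives existence, radial symmetry and uniqueness of maximizers for a two-parameter family of fractional orders in dimensions two and three.
\end{abstract}
\maketitle

\section{Introduction}

Let $D=(-\Delta)^{1/2}$ and let $\|\cdot\|$ be the $L^2$ norm. Functions are real valued, and the Fourier transform is the unitary one with phase $e^{-ix\cdot\xi}$. For $0<r<S$, the interpolation inequality
\begin{equation}\label{GN}
\|D^r\varphi\|\le C\,\|\varphi\|^{1-\frac rS}\,\|D^S\varphi\|^{\frac rS}
\end{equation}
holds on $H^S(\R^d)$ with best constant $C=1$, and it has no maximizer. A sign condition changes this. For $0\le r\le S$ set
$$H^{S,r}_+(\R^d)=\{\varphi\in H^S(\R^d):\ D^r\varphi\ge0\}.$$
This cone consists of nonnegative functions if $r=0$ and of superharmonic functions if $r=2$. For other $r$ its elements are called fractional superharmonic. It reduces to $\{0\}$ when $d\le 2r$, as one sees by testing $D^r\varphi$ against wide Gaussians.

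Bellazzini and Georgiev \cite{BG} proved that, for $d\ge2$ and $\frac12<r<\min(\frac d2,S-\frac12)$, the best constant in \eqref{GN} over the \emph{radial} functions in $H^{S,r}_+(\R^d)$ is attained and is smaller than one. Their proof rests on a compact embedding. It needs the radial symmetry, and it does not identify the constant or the maximizers.

In terms of $u=D^r\varphi\ge0$ and $s=S-r$, inequality \eqref{GN} reads
\begin{equation}\label{CS}
\|u\|\le C\,\|D^{-r}u\|^{\frac s{r+s}}\|D^su\|^{\frac r{r+s}},\qquad
\|D^{-r}u\|^2=c_{d,r}\iint\frac{u(x)u(y)}{|x-y|^{d-2r}}\,dx\,dy .
\end{equation}
For $s\le1$ this is equivalent to the endpoint case $p=2$, $q=1$ of the Coulomb--Sobolev inequalities of \cite{MVS,BGMMV}; see also \cite{BFV}. In \cite[Theorem 1.1]{BGMMV} maximizers are obtained only away from the endpoints, and \cite[Section 1.5.1]{BGMMV} asks whether the radial and the unrestricted constants agree.

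There are two obstacles. Schwarz symmetrization increases the Riesz energy, so it does not help. Moreover, two copies of a maximizer that move apart form a maximizing sequence, so there is no compactness modulo translations. The same obstacles occur in Gamow's liquid drop problem, recently solved in $\R^3$ by other methods \cite{CG}.

We address the following two questions.

\medskip
Question A: Can the best constant and the maximizers be computed?

\medskip
Question B: If radial symmetry is not assumed, do maximizers exist, and are they radial and unique?

\medskip
The first result answers both questions for the inequality between $\varphi$, $\nabla\varphi$ and $\Delta\varphi$.

\begin{thm}\label{thm:sharp}
Let $r\in\{0,\frac12,1,\frac32,2\}$ and $d>2r$. Put $\nu=\frac d2-r-1$ and let $j_1<j_2$ be the first two positive zeros of the Bessel function $J_\nu$. Then
\begin{equation}\label{sharp}
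\|\nabla\varphi\|^2\le\frac{2j_1j_2}{j_1^2+j_2^2}\,\|\varphi\|\,\|\Delta\varphi\|,\qquad\forall\varphi\in H^{2,r}_+(\R^d).
\end{equation}
Equality holds for the radial function $\varphi_*\in H^{2,r}_+(\R^d)$ given by
$$\widehat{\varphi_*}(\xi)=\frac{|\xi|^{1-\frac d2}J_\nu(|\xi|)}{(|\xi|^2-j_1^2)(|\xi|^2-j_2^2)},$$
and $D^r\varphi_*$ is supported in the closed unit ball. If $r>0$, equality holds only for the functions $c\,\varphi_*(\mu(x-x_0))$ with $c\ge0$, $\mu>0$, $x_0\in\R^d$.
\end{thm}

\begin{rem}
The case $r=1$ gives the constant of \cite{BG} for $(r,S)=(1,2)$ in every dimension $d\ge3$, and shows that it does not change when symmetry is dropped. In $\R^3$ we obtain, for every $u\in H^1(\R^3)$,
$$\int u^2\,dx\le\frac35\Big(\int|\nabla u|^2dx\Big)^{\frac12}\Big(\iint\frac{|u(x)|\,|u(y)|}{4\pi|x-y|}\,dx\,dy\Big)^{\frac12},$$
with equality for $u=|x|^{-1}\sin|x|\cos^2|x|\,\mathbf 1_{\{|x|<\pi/2\}}$. For classical superharmonic functions the constant in \eqref{sharp} is $\frac35$ in $\R^5$ and $\frac45$ in $\R^7$. Compactly supported Bessel profiles also occur in the sharp Nash inequality \cite{CL}, where however Schwarz symmetrization applies.
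\end{rem}

The second result is a substitute for Schwarz symmetrization that is suited to repulsive energies.

\begin{thm}\label{thm:sym}
Let $d\in\{1,2,3\}$ and $s_0=\frac{1-d}2$. Let $0\le u\in L^2(\R^d)$, $u\ne0$, be such that $D^{s_0}u$ and $D^{s_0+1}u$ belong to $L^2$. Then there is a radial function $0\le u^\sharp\in L^1\cap L^2$ such that
\begin{align*}
\|D^su^\sharp\|&=\|D^su\| &&\text{if } s=s_0\text{ or }s=s_0+1,\\
\|D^su^\sharp\|&\ge\|D^su\| &&\text{if } s_0<s<s_0+1,\\
\|D^su^\sharp\|&\le\|D^su\| &&\text{if } -\tfrac d2<s<s_0\text{ or }s_0+1<s\le s_0+2.
\end{align*}
If the two norms are finite and equal for some $s\in(-\frac d2,s_0+2)$ other than $s_0$ and $s_0+1$, then $u$ is a translate of $u^\sharp$.
\end{thm}

For $d=3$ this contains a P\'olya--Szeg\H o inequality at fixed $L^2$ norm and fixed Coulomb energy. The construction answers Question B in cases where no formula for the maximizer is available.

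\begin{thm}\label{thm:unique}
Assume that either
$$d=2,\quad \tfrac12\le r<1,\quad r+\tfrac12\le S\le r+\tfrac32,$$
or
$$d=3,\quad 1\le r<\tfrac32,\quad r<S\le r+1.$$
Then the best constant in \eqref{GN} over $H^{S,r}_+(\R^d)$ is attained. Up to translations, dilations and multiplication by positive constants there is exactly one maximizer $\varphi$. It is radial, and $D^r\varphi$ has compact support.
\end{thm}

We do not settle Theorem \ref{thm:sharp} for noninteger $2r$, nor Question B for the remaining triples $(d,r,S)$.

All the proofs begin by integrating $u=D^r\varphi$ over parallel planes. This preserves positivity and, on average over the directions, shifts all Sobolev indices by the same amount. (One-dimensional projections were used for other interaction energies in \cite{CS}.) With planes of dimension $2r$, Theorem \ref{thm:sharp} reduces to a local inequality for nonnegative functions on $\R^{n}$, $n=d-2r$. For $n=1$ the latter comes from the identity
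$$\int\big(f''^2-10f'^2+9f^2\big)\,dx=\int\Big(f''-\frac{2f'^2}{3f}+3f\Big)^2dx .$$
In Section \ref{sec:local} we find such an identity for every $n$, by subtracting a divergence whose coefficients depend on $\nabla f/f$. This combines the classical method of fields of extremals with integrations by parts of the kind systematized in \cite{JM}. The main difficulty is the positivity of the remainder. It depends on inequalities for Bessel functions, which we prove in the Appendix by Riccati arguments similar in spirit to those of \cite{AB}.

For Theorem \ref{thm:sym} we integrate over hyperplanes and merge the resulting functions of one variable into a single log-concave function. The merging is defined through moment measures \cite{CK}. For log-concave data it is the functional Blaschke addition of \cite{CH}, applied to the squares. What we add is its effect on Riesz energies and fractional Sobolev norms.

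\section{A sharp inequality for nonnegative functions}\label{sec:local}

Fix an integer $n\ge1$. Let $\nu=\frac n2-1$, let $j_1<j_2$ be the first positive zeros of $J_\nu$, and set
$$\lambda=j_1^2+j_2^2,\qquad\delta=j_2^2-j_1^2,\qquad Q(f)=\|\Delta f\|^2-\lambda\|\nabla f\|^2+j_1^2j_2^2\|f\|^2.$$
We write radial functions in the variable $z=|x|^2/2$, and we put $t=\sqrt{2z}$ and $w=2z$. In this section and in the Appendix a prime denotes $d/dz$, so that $\Delta g=wg''+ng'$. Consider the entire functions of $z$
$$a_0=\frac{t^{-\nu}J_\nu(j_1t)}{j_1|J_{\nu+1}(j_1)|},\qquad b_0=\frac{t^{-\nu}J_\nu(j_2t)}{j_2|J_{\nu+1}(j_2)|},$$
$$a_k=(-d/dz)^ka_0,\qquad b_k=(-d/dz)^kb_0,\qquad F_k=a_k+b_k.$$
Let $\Phi(x)=F_0(|x|^2/2)$ in the unit ball $B_1\subset\R^n$, and $\Phi=0$ outside. In this section we establish the following result.

\begin{thm}\label{thm:local}
We have $Q(f)\ge0$ for every nonnegative $f\in H^2(\R^n)$, and $Q(\Phi)=0$. If $f\geq0$ and $Q(f)=0$, then $f=\sum_ic_i\Phi(\cdot-x_i)$, where $c_i>0$ and the open balls $B_1(x_i)$ are disjoint.
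\end{thm}

On $[0,\frac12)$ define
$$p=\frac{F_1}{F_0},\qquad\gamma=\delta\,\frac{a_0-b_0}{F_0},\qquad\eta=p+wp'.$$
In $B_1$ we then have
\begin{equation}\label{Phi}
\nabla\Phi=-p\,\Phi\,x,\qquad\Delta\Phi=\tfrac12(\gamma-\lambda)\Phi,\qquad(\Delta+j_1^2)(\Delta+j_2^2)\Phi=0.
\end{equation}
We need the following properties of the profile, which are proved in the Appendix.

\begin{lem}\label{lem:profile}
\emph{(i)} On $[0,\frac12)$ the functions $F_0,\dots,F_4$ and $p'$ are positive. At $z=\frac12$ we have $F_0=F_1=F_2=0$ and $F_3=\delta$.

\emph{(ii)} There is a smooth function $\Lambda>0$ on $[0,\frac12)$ such that
\begin{align}
w\Lambda'+(n-1-2wp)\Lambda&=\tfrac12\gamma'-p\gamma,\label{L1}\\
(n-1)\Lambda&=\tfrac12(\gamma'+w\gamma'')-\gamma\eta.\label{L2}
\end{align}

\emph{(iii)} Set $\beta=\Lambda/p^2$ and $\tilde\beta=(w\Lambda)'/(p\eta)$. If $n\ge2$, then $0<2\beta\le\tilde\beta<2$.
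\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By (i), $\Phi$ is nonnegative and of class $C^2$. Integrating by parts and using \eqref{Phi} we get $Q(\Phi)=0$.

\smallskip
\emph{Step 1: a pointwise identity.} By (i), the map $y\mapsto\nabla\log\Phi(y)=-py$ is a diffeomorphism of $B_1$ onto $\R^n$. Let $y(X)$ be its inverse. We evaluate every function of $z$ at $|y(X)|^2/2$, so that $p$, $\gamma$, $\Lambda$, $\beta$ become smooth radial functions of $X\in\R^n$. Put $\sigma=|X|=tp$ and denote $d/d\sigma$ by a dot. Since $d\sigma/dt=\eta$, we have $\tilde\beta=2\beta+\sigma\dot\beta$. Define
$$\alpha=\frac{\frac12\gamma'+(n-1)\Lambda}{p}-\lambda,\qquad H_0(X)=\frac{\nabla^2\Phi}{\Phi}\big(y(X)\big).$$

Let $X\neq0$ and $e=X/\sigma$. For a symmetric matrix $H$ let $h=e\cdot He$, let $m=He-he$, let $A$ be the block of $H$ on $e^\perp$, and let $\tau=\operatorname{tr}A$. Set
$$q_X(H)=(h+\tau)^2-\tilde\beta\,(h\tau-|m|^2)-\beta\,(\tau^2-|A|^2).$$
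This form extends continuously to $X=0$ by $q_0(H)=(1-\beta)(\operatorname{tr}H)^2+\beta|H|^2$.

Given a smooth positive function $f$, put $X=\nabla f/f$, $H=\nabla^2f/f$ and
$$\mathbf V=\alpha(X)\,f\nabla f+\beta(X)\,\big(\Delta f\,\nabla f-\nabla^2f\,\nabla f\big).$$
We claim that
\begin{equation}\label{identity}
(\Delta f)^2-\lambda|\nabla f|^2+j_1^2j_2^2f^2-\operatorname{div}\mathbf V=f^2\,q_X\big(H-H_0(X)\big).
\end{equation}
After division by $f^2$ both sides are continuous functions of $(X,H)$, so we may assume $X\ne0$. We have $\nabla\sigma=(h-\sigma^2)e+m$. The field $\Delta f\,\nabla f-\nabla^2f\,\nabla f$ equals $f^2\sigma(\tau e-m)$, and its divergence is
$$(\Delta f)^2-|\nabla^2f|^2=f^2\big(2h\tau-2|m|^2+\tau^2-|A|^2\big).$$
Hence the left side of \eqref{identity} is $f^2L$, where
$$L=q_X(H)-(\alpha+\sigma\dot\alpha)\,h-(\alpha-\sigma^3\dot\beta)\,\tau+L_0(\sigma)$$
and $L_0$ does not depend on $H$. It remains to show that $L$ and its gradient in $H$ vanish at $H=H_0(X)$.

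At that point $h=\sigma^2-\eta$, $m=0$, $A=-p\,\mathrm{Id}$ and $2(h+\tau)=\gamma-\lambda$. The derivative in $m$ is zero. By \eqref{L2},
\begin{align*}
\eta\,\partial_hL&=(\gamma-\lambda)\eta+(n-1)(w\Lambda)'-\frac d{dt}(\sigma\alpha)\\
&=\gamma\eta-\tfrac12(\gamma'+w\gamma'')+(n-1)\Lambda=0.
\end{align*}
The gradient in $A$ is the identity matrix multiplied by
$$\gamma-\lambda+\tilde\beta\eta-2\beta\sigma^2+2(n-2)\beta p-\alpha
=\frac{w\Lambda'+(n-1-2wp)\Lambda-\frac12\gamma'+p\gamma}{p},$$
which vanishes by \eqref{L1}. Finally take $f=\Phi$ in $B_1$. Then $X$ takes every value, $H=H_0(X)$, and
$$\mathbf V=\Big(\frac{\gamma'}{2p}-\lambda\Big)\Phi\nabla\Phi=\Delta\Phi\,\nabla\Phi-\Phi\,\nabla\Delta\Phi-\lambda\Phi\nabla\Phi.$$
By the last equation in \eqref{Phi} the left side of \eqref{identity} is zero. Thus $L=0$ at $H_0(X)$, and \eqref{identity} follows.

\smallskip
\emph{Step 2: the inequality.} The form $q_X$ is positive definite. For $n=1$ it equals $h^2$. For $n\ge2$, if $A^\circ$ is the traceless part of $A$,
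$$q_X(H)=\Big(h+\big(1-\tfrac{\tilde\beta}2\big)\tau\Big)^2+\Big(\tilde\beta-\frac{\tilde\beta^2}4-\frac{n-2}{n-1}\beta\Big)\tau^2+\beta|A^\circ|^2+\tilde\beta|m|^2,$$
and $\tilde\beta-\tilde\beta^2/4>\tilde\beta/2\ge\beta>0$ by (iii).

Let $0\le f\in H^2$, $f\ne0$. Let $f_\varepsilon$ be the convolution of $f$ with the approximate identity generated by $\exp(-\sqrt{1+|x|^2})$. Then $f_\varepsilon>0$, and each derivative of $f_\varepsilon$ is bounded by a constant times $f_\varepsilon$. The corresponding field satisfies $|\mathbf V|+|\operatorname{div}\mathbf V|\le C_\varepsilon f_\varepsilon^2$, so its divergence has integral zero. We integrate \eqref{identity} and let $\varepsilon\to0$ along a sequence for which $f_\varepsilon$ and its first two derivatives converge a.e. Fatou's lemma gives
$$Q(f)\ge\int_{\{f>0\}}f^2\,q_X\big(H-H_0(X)\big)\,dx\ge0.$$

\smallskip
\emph{Step 3: equality.} If $Q(f)=0$, then $\nabla^2f=fH_0(\nabla f/f)$ a.e. on $\{f>0\}$. For $x$ in this set put
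$$x_0=x-y\big(\nabla f(x)/f(x)\big),\qquad c=f(x)/\Phi(x-x_0).$$
Fix a direction. On almost every line in that direction the pair $(f,\nabla f)$ is locally absolutely continuous, and where $f>0$ it solves an ordinary differential equation with smooth right side. The function $c\,\Phi(\cdot-x_0)$ gives a solution of the same equation with the same data at $x$. So the two functions agree on the whole chord of $B_1(x_0)$ through $x$.

By Fubini's theorem, for a.e. $x\in\{f>0\}$ we have $f=c\,\Phi(\cdot-x_0)$ a.e. in $B_1(x_0)$. Two such balls with different centres cannot overlap, because $\nabla\log\Phi$ is injective.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}

We first collect three tools, which are also used in the next sections. For $f\in H^1(\R^d)$ and $\kappa>0$ let $I_\kappa(f)=\langle f,(\kappa^2-\Delta)^{-1}f\rangle$. By Plancherel's theorem and scaling there are constants $c_s>0$ such that
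\begin{equation}\label{stieltjes}
\|D^sf\|^2=c_s\int_0^\infty\kappa^{2s+1}
\left\{\begin{array}{ll}
I_\kappa(f) & \text{if }-1<s<0\\
\kappa^{-2}\|f\|^2-I_\kappa(f) & \text{if }0<s<1\\
I_\kappa(f)-\kappa^{-2}\|f\|^2+\kappa^{-4}\|\nabla f\|^2 & \text{if }1<s<2
\end{array}\right\}d\kappa .
\end{equation}
In each case the integrand is nonnegative.

Let $1\le k<d$, and let $dE$ be the invariant probability measure on the subspaces $E\subset\R^d$ of codimension $k$. For $u\ge0$ the $k$-plane transform is
$$R_Eu(x)=\int_{E^\perp}u(x+y)\,dy,\qquad x\in E.$$

\begin{lem}\label{lem:slice}
Let $0\le u\in L^2(\R^d)$ and $D^{-k/2}u\in L^2$. Then $R_Eu\in L^2(E)$ for a.e. $E$, and for all real $s$
\begin{equation}\label{slice}
\int\|D^sR_Eu\|^2\,dE=c(d,k)\,\|D^{s-\frac k2}u\|^2 .
\end{equation}
\end{lem}

\begin{proof}
Polar coordinates give $\int dE\int_Eg=c\int_{\R^d}g(\xi)|\xi|^{-k}d\xi$ for $g\ge0$. It is therefore enough to show that $\widehat{R_Eu}=(2\pi)^{k/2}\widehat u|_E$ for a.e. $E$. By Fubini's theorem this identity holds for the integrable functions $u_\varepsilon=e^{-\varepsilon|x|^2}u$. As $\varepsilon\downarrow0$ we have $R_Eu_\varepsilon\uparrow R_Eu$. Since the Riesz kernel is positive, $D^{-k/2}u_\varepsilon\uparrow D^{-k/2}u$, with convergence in $L^2$. By the polar formula, along a subsequence $\widehat{u_\varepsilon}|_E\to\widehat u|_E$ in $L^2(E)$ for a.e. $E$.
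\end{proof}

\begin{lem}\label{lem:centre}
Let $u,U\ge0$ be nonzero, with $U$ radial and $(1+|x|)U\in L^1$. If $R_Eu=c_E\,R_EU(\cdot-x_E)$ for a.e. $E$, then $u=c\,U(\cdot-x_0)$.
\end{lem}

\begin{proof}
Integration shows that $u\in L^1$ and that $c_E=c$ is constant. Finitely many of the subspaces $E$ span $\R^d$, so $u$ has a finite first moment. Then $x_E$ is the projection on $E$ of the barycentre $x_0$ of $u$. Hence $u$ and $c\,U(\cdot-x_0)$ have the same Fourier transform on a.e. $E$.
\end{proof}

\emph{The inequality.} Let $n=d-2r$. We use the form $Q$ of Section \ref{sec:local}, with the coefficients belonging to this $n$, on spaces of any dimension. Let $0\neq\varphi\in H^{2,r}_+(\R^d)$ and $u=D^r\varphi$. If $r>0$, Lemma \ref{lem:slice} with $k=2r$ and Theorem \ref{thm:local} give
\begin{equation}\label{Qslice}
c(d,2r)\,Q(\varphi)=\int Q(R_Eu)\,dE\ge0 .
\end{equation}
If $r=0$, Theorem \ref{thm:local} gives $Q(\varphi)\ge0$ directly. After a dilation we may assume that $\|\Delta\varphi\|=j_1j_2\|\varphi\|$, and then
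$$Q(\varphi)=2j_1j_2\|\varphi\|\,\|\Delta\varphi\|-\lambda\|\nabla\varphi\|^2 .$$
This proves \eqref{sharp}. Equality holds there exactly when $Q$ vanishes on some dilate of $\varphi$.

\smallskip
\emph{The maximizer.} On $\R^{n+2r}$ define
$$U_r(x)=\frac1{\Gamma(3-r)}\int_{|x|^2/2}^{1/2}\Big(z-\frac{|x|^2}2\Big)^{2-r}F_3(z)\,dz\qquad\text{for }|x|<1,$$
and $U_r=0$ otherwise. By Lemma \ref{lem:profile}(i), $U_r$ is bounded and nonnegative, and $U_0=\Phi$ by Taylor's formula. Euler's beta integral gives $R_EU_r=(2\pi)^{k/2}U_{r-k/2}$ in codimension $k\le2r$. In particular $\widehat{U_r}$ and $\widehat\Phi$ have the same radial profile. It follows that $D^{-r}U_r\in H^{2,r}_+(\R^d)$ and $Q(D^{-r}U_r)=0$.

In the sense of distributions, $(\Delta+j_1^2)(\Delta+j_2^2)\Phi$ is $\delta$ times the surface measure of the unit sphere of $\R^n$. The Fourier transform of this measure is $|\xi|^{-\nu}J_\nu(|\xi|)$. Hence $D^{-r}U_r=\delta\varphi_*$.

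\smallskip
\emph{Uniqueness for $r=\frac12$.} Let $Q(\varphi)=0$ and $u=D^{1/2}\varphi\in H^{3/2}(\R^{n+1})$, $u\ne0$. By \eqref{Qslice} and Theorem \ref{thm:local}, for a.e. hyperplane $E$ we have $R_Eu=\sum_ic_i\Phi(\cdot-x_i)$ with disjoint balls. Suppose that for one such $E$ the sum has at least two terms.

For a.e. $\rho<1$, the integral of $u$ over $\partial B_\rho(x_1)\times E^\perp$ equals $c_1\int_{\partial B_\rho}\Phi$, which tends to zero as $\rho\uparrow1$. Since $u\ge0$, the trace of $u$ on $\partial B_1(x_1)\times E^\perp$ vanishes. Thus
$$u_1=u\,\mathbf 1_{B_1(x_1)\times E^\perp}\qquad\text{and}\qquad u_2=u-u_1$$
are nonzero nonnegative functions in $H^1$. The quantities $\|\cdot\|^2$ and $\|\nabla\cdot\|^2$ are additive under this splitting, while $I_\kappa(u)>I_\kappa(u_1)+I_\kappa(u_2)$ because the resolvent has a positive kernel. We use \eqref{stieltjes} with $s=-\frac12,\frac12,\frac32$. It shows that $D^{-1/2}u_i\in H^2$ and that
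$$0=Q(\varphi)>Q(D^{-1/2}u_1)+Q(D^{-1/2}u_2)\ge0,$$
which is absurd. So almost every sum has a single term, and Lemma \ref{lem:centre} gives $u=c\,U_{1/2}(\cdot-x_0)$.

\smallskip
\emph{Uniqueness for $r>\frac12$.} Let $Q(\varphi)=0$ and apply Lemma \ref{lem:slice} with $k=2r-1$. For a.e. subspace $E$ of dimension $n+1$, the function $D^{-1/2}R_Eu$ belongs to $H^{2,1/2}_+(E)$, and the average of $Q(D^{-1/2}R_Eu)$ is zero. By the previous case $R_Eu$ is a multiple of a translate of $U_{1/2}$, hence of $R_EU_r$. Lemma \ref{lem:centre} completes the proof. \qed

\section{Proof of Theorem \ref{thm:sym}}

We first work on the line. By a \emph{family} we mean a jointly measurable collection $f=(f_\omega)$ of nonnegative functions in $H^1(\R)$, indexed by a probability space, such that $0<[f]_0<\infty$ and $[f]_1<\infty$. Here
$$[f]_s^2=\int\|D^sf_\omega\|^2\,d\omega .$$

\begin{prop}\label{prop:line}
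For every family $f$ there is an even log-concave function $h\in H^1(\R)$ such that
\begin{align*}
\|D^sh\|&=[f]_s&&\text{if } s\in\{0,1\},\\
\|D^sh\|&\ge[f]_s&&\text{if } s\in(0,1),\\
\|D^sh\|&\le[f]_s&&\text{if } s\in(-\tfrac12,0)\cup(1,2].
\end{align*}
If $\|D^sh\|=[f]_s<\infty$ for a noninteger $s\in(-\frac12,2)$, then almost every $f_\omega$ is a multiple of a translate of $h$.
\end{prop}

\begin{proof}
\emph{Step 1: construction of $h$.} Consider the measure $dm=f_\omega(x)^2\,dx\,d\omega$, of total mass $M=[f]_0^2$, and the function $X=f_\omega'/f_\omega\in L^2(m)$. Adjoining the reflected functions $f_\omega(-x)$ with equal weight does not change $[f]_s$. So we may assume that the distribution of $X$ is symmetric.

Let $X^*$ be the nonincreasing rearrangement of $X$ on $(0,M)$, and let $Y(\mu)=2\int_0^\mu X^*$. Then $Y$ is concave, symmetric about $M/2$, positive in $(0,M)$ and zero at the endpoints. Solve
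$$\mu'=Y(\mu),\qquad\mu(0)=M/2,$$
on the maximal interval $(-\ell,\ell)$ where $0<\mu<M$. Put $h=\sqrt{Y(\mu)}$ there and $h=0$ elsewhere. We have $h^2dx=d\mu$, and $\chi:=h'/h=X^*(\mu)$ is nonincreasing. So $h$ is even, continuous and log-concave, and $\chi$ has under $h^2dx$ the same distribution as $X$ under $m$. This gives the cases $s=0$ and $s=1$.

\smallskip
\emph{Step 2: comparison of resolvents.} We prove that for every $\kappa>0$
\begin{equation}\label{resolvent}
\int I_\kappa(f_\omega)\,d\omega\ge I_\kappa(h).
\end{equation}
Fix $0<T<\ell$. On $[-T,T]$ define the Lipschitz functions
$$a(y)=\int_0^{y+T}e^{-\kappa\tau}\,\frac{h(y-\tau)}{h(y)}\,d\tau,\qquad b(y)=a(-y),\qquad c(y)=-\int_0^yab' .$$
By log-concavity $a$ is strictly increasing. Moreover $a(-T)=b(T)=0$ and
\begin{equation}\label{ab}
a'=1-(\kappa+\chi)a,\qquad b'=-1+(\kappa-\chi)b .
\end{equation}
For $|y|\le T$ and $X\in\R$ set
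$$G(y,X)=a+b-\kappa ab+X(ab+2c),\qquad\psi(X)=\min_{|y|\le T}G(y,X).$$
The function $\psi$ is Lipschitz. From \eqref{ab} we get
\begin{equation}\label{Gy}
\partial_yG=(X-\chi(y))\,(a'b-ab'),\qquad\text{where } a'b-ab'\ge0 .
\end{equation}

Let $g=f_\omega$ and $V(x)=\int_{-\infty}^xe^{-\kappa(x-y)}g(y)\,dy$. Then $V'=g-\kappa V$ and $\kappa I_\kappa(g)=\int gV$. The function
$$\Psi(x)=\min_{|y|\le T}\big(b(y)V(x)g(x)+c(y)g(x)^2\big)$$
belongs to $W^{1,1}(\R)$. At a.e. $x$ its derivative is computed by freezing a minimizing $y$, and it vanishes a.e. on $\{g=0\}$. Where $g>0$ put $\theta=V/g$. The $y$-derivative of the expression being minimized is $b'g^2(\theta-a)$, so the minimum is attained where $a(y)=\min(\theta,a(T))$. With this $y$,
$$gV+\Psi'=g^2\big[\theta+b(1-\kappa\theta)+X(b\theta+2c)\big]\ge g^2G(y,X)\ge g^2\psi(X).$$
The first inequality is an equality if $\theta\le a(T)$, and follows from $b(T)=0$ otherwise. Integrating in $x$ and $\omega$ we obtain
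\begin{equation}\label{psi}
\kappa\int I_\kappa(f_\omega)\,d\omega\ge\int\psi(X)\,dm=\int_{-\ell}^{\ell}\psi(\chi)\,h^2\,dy .
\end{equation}

By \eqref{Gy}, the minimum defining $\psi(\chi(y))$ is attained at the point of $[-T,T]$ nearest to $y$. Using \eqref{ab} we find
\begin{align*}
h^2\psi(\chi)&=h^2a+\big(h^2(ab+c)\big)'&&\text{for }|y|<T,\\
h^2\psi(\chi)&\ge c(\pm T)\,(h^2)'&&\text{for }T<\pm y<\ell .
\end{align*}
When we integrate, the boundary terms cancel. Hence the right side of \eqref{psi} is at least
$$\int_{-T}^Th^2a\,dy=\kappa I_\kappa\big(h\mathbf 1_{(-T,T)}\big).$$
Letting $T\uparrow\ell$ gives \eqref{resolvent}.

The inequalities for noninteger $s$ now follow from \eqref{stieltjes}. The case $s=2$ follows because $\kappa^6I_\kappa(g)-\kappa^4\|g\|^2+\kappa^2\|g'\|^2$ increases to $\|g''\|^2$ as $\kappa\to\infty$.

\smallskip
\emph{Step 3: equality.} By \eqref{stieltjes}, equality for a noninteger $s$ forces equality in \eqref{resolvent} for a.e. $\kappa$. Put $N_\omega=\int f_\omega\,dx$ and $N^2=\int N_\omega^2\,d\omega$. Multiplying \eqref{resolvent} by $\kappa$ and letting $\kappa\downarrow0$, we get
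\begin{equation}\label{mass}
N=\int h\,dx=\int_0^MY^{-1/2}\,d\mu<\infty .
\end{equation}
We discard the $\omega$ with $N_\omega=0$ and parametrize by mass, as in \cite{HM}. For $0<v<1$ let $x_\omega(v)$ be the first point with $\int_{-\infty}^{x_\omega(v)}f_\omega=vN_\omega$. The function $e_\omega(v)=f_\omega(x_\omega(v))$ is continuous, since $f_\omega$ vanishes on any interval that $x_\omega$ skips. Let $k(v)$ be the $m$-measure of the set $\{x<x_\omega(v)\}$. Then $k$ is absolutely continuous, increases strictly from $0$ to $M$, and
$$k'(v)=\int N_\omega e_\omega(v)\,d\omega,\qquad\int e_\omega(v)^2d\omega=2\int_{\{x<x_\omega(v)\}}X\,dm\le Y(k(v)).$$
The Cauchy--Schwarz inequality gives $k'\le N\sqrt{Y(k)}$, and by \eqref{mass} equality holds a.e. Therefore, for a.e. $\omega$,
$$e_\omega(v)=\frac{N_\omega}N\sqrt{Y(k(v))}>0\qquad\text{for all }v\in(0,1).$$
Thus $\{f_\omega>0\}$ is an interval. The function $\mu_\omega(x)=(N/N_\omega)^2\int_{-\infty}^xf_\omega^2$ satisfies $\mu_\omega(x_\omega(v))=k(v)$, so $\mu_\omega'=Y(\mu_\omega)$. This is the equation that defines $h$. Hence $(N/N_\omega)f_\omega$ is a translate of $h$.
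\end{proof}

For $d=1$, Theorem \ref{thm:sym} is Proposition \ref{prop:line} for a single function. Let $d\in\{2,3\}$, and for $\omega\in\mathbb S^{d-1}$ let $f_\omega(x)$ be the integral of $u$ over the hyperplane $\{y\cdot\omega=x\}$. By Lemma \ref{lem:slice} these functions form a family, and
\begin{equation}\label{shift}
[f]_{s-s_0}^2=c(d,d-1)\,\|D^su\|^2 .
\end{equation}
Let $h$ be given by Proposition \ref{prop:line}. We define its \emph{lift} $u^\sharp$ as follows. In $\R^3$ we set
$$u^\sharp(x)=-\frac{h'(|x|)}{2\pi|x|},$$
and in $\R^2$ we integrate this function in $x_3$. In both cases $u^\sharp$ is radial and nonnegative, and its hyperplane integrals equal $h$ in every direction. Since $h$ decays exponentially, $(1+|x|)u^\sharp\in L^1$. Hence $\widehat{u^\sharp}(\xi)=(2\pi)^{s_0}\widehat h(|\xi|)$, and \eqref{shift} holds for the pair $h,u^\sharp$ as well.

The inequalities of the theorem are now those of Proposition \ref{prop:line}. In the case of equality, Lemma \ref{lem:centre} gives $u=c\,u^\sharp(\cdot-x_0)$, and $c=1$ because $\|D^{s_0}u\|=\|D^{s_0}u^\sharp\|$. \qed

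\section{Proof of Theorem \ref{thm:unique}}

The case $(d,r,S)=(3,1,2)$ is contained in Theorem \ref{thm:sharp}, and we exclude it. Set
$$s_1=\tfrac{d-1}2-r\in(-\tfrac12,0],\qquad s_2=\tfrac{d-1}2\in\{\tfrac12,1\},\qquad s_3=s_1+S\in[1,2].$$
Then $s_1<s_2<s_3$, and at least one of these numbers is not an integer. For a family with $[f]_{s_1}$ and $[f]_{s_3}$ finite, let
$$\mathcal W(f)=\frac{[f]_{s_2}}{[f]_{s_1}^{1-r/S}\,[f]_{s_3}^{r/S}} .$$
By \eqref{shift}, the quotient associated with \eqref{GN} equals $\mathcal W$ evaluated on the hyperplane integrals of $D^r\varphi$. Proposition \ref{prop:line} gives $\mathcal W(f)\le\mathcal W(h)$, and $h$ lifts to the admissible function $D^{-r}u^\sharp$. So the best constant equals the supremum of $\mathcal W$ over all families, and also its supremum over even log-concave functions.

\smallskip
\emph{Existence.} Take a maximizing sequence of even log-concave functions, scaled so that $h_i(0)=\|h_i\|=1$. Then $h_i(1)^2\le\frac12$, and log-concavity gives $h_i(x)^2\le2^{-|x|}$ for $|x|\ge1$. By Helly's theorem a subsequence converges pointwise and in $L^1\cap L^2$ to an even log-concave function $h\neq0$. In particular $\|D^{s_1}h_i\|\to\|D^{s_1}h\|>0$.

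Each $h_i$ has total variation $2$. Hence $|\widehat{h_i}(\xi)|\le C(1+|\xi|)^{-1}$, and $\|D^{1/4}h_i\|$ is bounded. Since $\mathcal W(h_i)$ is bounded below, interpolation gives
$$\|D^{s_3}h_i\|^{r/S}\le C\|D^{s_2}h_i\|\le C'\|D^{s_3}h_i\|^{\vartheta},\qquad\vartheta=\frac{s_2-\frac14}{s_3-\frac14}<\frac{s_2-s_1}{s_3-s_1}=\frac rS .$$
So $h_i$ is bounded in $H^{s_3}$ and converges in $H^{s_2}$. By lower semicontinuity $h$ maximizes $\mathcal W$, and its lift gives a radial maximizer of \eqref{GN}.

\smallskip
\emph{Compact support.} Suppose that a log-concave maximizer $h$ is positive everywhere. Then every variation in $C_c^\infty(\R)$ is allowed, and
$$\big(c_1|\xi|^{2s_1}-c_2|\xi|^{2s_2}+c_3|\xi|^{2s_3}\big)\,\widehat h=0$$
for some $c_1,c_2,c_3>0$. This forces $h=0$. Hence $h$ vanishes somewhere. Being even and log-concave, it has compact support, and so does its lift.

\smallskip
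\emph{Symmetry and uniqueness.} Let $\varphi_1,\varphi_2$ be any two maximizers, normalized by $\|\varphi_i\|=\|D^S\varphi_i\|=1$. Form a single family $f$ from the hyperplane integrals of $D^r\varphi_1$ and of $D^r\varphi_2$, each with weight $\frac12$. This family maximizes $\mathcal W$. The function $h$ associated with it by Proposition \ref{prop:line} must therefore satisfy $\|D^{s}h\|=[f]_{s}$ for $s=s_1,s_2,s_3$. One of these orders is not an integer, so almost every member of the family is a multiple of a translate of $h$. By Lemma \ref{lem:centre}, both $D^r\varphi_1$ and $D^r\varphi_2$ are multiples of translates of the lift of $h$. \qed

\section{Appendix}

Here we prove Lemma \ref{lem:profile}. We use two standard facts \cite{W}. First, $-t^{-1}\frac d{dt}(t^{-\mu}J_\mu(t))=t^{-\mu-1}J_{\mu+1}(t)$. Second, for $\mu>-1$ the positive zeros of $J_\mu$ are simple and increase with $\mu$. It follows that $a_k>0$ on $[0,\frac12)$, that $b_k(0)>0$, and that $b_k$ has at most one zero in $(0,\frac12)$. Writing $N=n+2k$, Bessel's equation gives
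\begin{equation}\label{rec}
wa_{k+2}=Na_{k+1}-j_1^2a_k,\qquad wb_{k+2}=Nb_{k+1}-j_2^2b_k .
\end{equation}
At $z=\frac12$ we therefore have
$$a_0=b_0=0,\qquad a_1=-b_1=1,\qquad a_2=-b_2=n,$$
$$a_3=n(n+2)-j_1^2,\qquad b_3=j_2^2-n(n+2).$$
These are the boundary values stated in (i).

\smallskip
\emph{Step 1: positivity of $F_0,\dots,F_4$.} Let $\zeta_k=b_k/a_k$ and $W_k=a_kb_{k+1}-a_{k+1}b_k$. From \eqref{rec},
$$(t^NW_k)'=\delta\,t^{N-2}a_kb_k,\qquad wW_{k+1}=j_1^2W_k-\delta a_{k+1}b_k .$$
By the second identity, the values of $W_0,\dots,W_3$ at $\frac12$ are $0$, $0$, $\delta n$ and $\delta n^2(n+2)$. By the first, $W_k(0)>0$, and $t^NW_k$ first increases from zero and then possibly decreases. Hence $W_k>0$ on $[0,\frac12)$ for $k\le3$.

Consequently $\zeta_0,\dots,\zeta_3$ are strictly decreasing and $\zeta_0<\zeta_1<\dots<\zeta_4$. Since $\zeta_0\to-1$ at $\frac12$, we get $F_k=a_k(1+\zeta_k)>0$ for $k\le4$. We also record that
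\begin{equation}\label{Wprime}
W_k'=-a_ka_{k+2}(\zeta_{k+2}-\zeta_k)<0\qquad(k=0,1).
\end{equation}

\smallskip
\emph{Step 2: comparison of Tur\'an expressions.} For $k=0,1$ let
$$T_k=(b_{k+1}^2-b_kb_{k+2})-(a_{k+1}^2-a_ka_{k+2}).$$
By \eqref{rec},
\begin{equation}\label{T}
(t^{N+2}T_k)'=2t^N(b_{k+1}^2-a_{k+1}^2),\qquad T_0(\tfrac12)=0,\qquad T_1(\tfrac12)=\delta .
\end{equation}
The derivative has the sign of $\zeta_{k+1}-1$, which is strictly decreasing. Since $T_k(\frac12)\ge0$, this sign must be positive at $z=0$. As in Step 1 we conclude that $T_k>0$ on $[0,\frac12)$.

\smallskip
\emph{Step 3: log-concavity of $F_0$ and $F_1$.} For $k=0,1$ put $p_k=F_{k+1}/F_k$ and $\gamma_k=\delta(a_k-b_k)/F_k$. We show that $p_k'>0$, and within this step we omit the index $k$. Direct differentiation gives
\begin{equation}\label{gamma}
F^2\gamma'=2\delta W>0,\qquad\tfrac12\gamma''=\gamma p'+\delta T/F^2 .
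\end{equation}
The equations \eqref{rec} take the form
$$wp'=wp^2-Np+\tfrac12(\lambda-\gamma),\qquad w\gamma''+(N-2wp)\gamma'=\tfrac12(\delta^2-\gamma^2).$$
Let $\mathcal Lg=wg''+(N+2-2wp)g'$. Differentiating these equations we get
\begin{equation}\label{Lp}
\mathcal Lp=2p^2-\tfrac12\gamma',\qquad\mathcal L\gamma'=(4p+2wp'-\gamma)\gamma'.
\end{equation}
One more differentiation and \eqref{gamma} give
$$\mathcal Lp'+2p''=(8p+2wp'-\gamma)p'-\delta T/F^2.$$
Hence the quotient $\phi=p'/\gamma'$ satisfies
$$\gamma'\Big[w\phi''+\Big(N+4-2wp+\frac{2w\gamma''}{\gamma'}\Big)\phi'\Big]=-\frac{\delta}{F^2}\,(4\phi W'+T).$$
Near $\frac12$ we have $\phi>0$, because $F$ has a zero there. If $\phi$ were not positive, it would have a nonpositive minimum in $[0,\frac12)$. At such a point the left side is nonnegative, also when the point is $z=0$. The right side is negative by \eqref{Wprime} and Step 2. Thus $p_0'>0$ and $p_1'>0$, which completes the proof of (i).

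\smallskip
\emph{Step 4: the function $\Lambda$.} From now on $k=0$, $N=n$ and $F=F_0$. Define
$$K(z)=\delta\int_z^{1/2}T_0,\qquad\Lambda=K/F^2>0 .$$
We claim that $wK'+(n-1)K=\frac\delta2(a_0^2-b_0^2)'$. Both sides vanish at $\frac12$, and by \eqref{T} both have derivative $\delta(a_1^2+a_0a_2-b_1^2-b_0b_2)$. Since $\delta(a_0^2-b_0^2)=\gamma F^2$, division by $F^2$ gives \eqref{L1}. The second identity in \eqref{gamma} becomes
\begin{equation}\label{L3}
\tfrac12\gamma''=\gamma p'+2p\Lambda-\Lambda',
\end{equation}
and together with \eqref{L1} it gives \eqref{L2}. This proves (ii).

Differentiating \eqref{L1} and using \eqref{L3} we also obtain
\begin{equation}\label{L4}
\mathcal L\Lambda=(6p+2wp')\Lambda-p\gamma' .
\end{equation}
As $x=\frac12-z\to0$ we have $F_1\sim\frac12\delta x^2$. By \eqref{T}, $T_0\sim\frac23\delta x^3$, so that $K\sim\frac16\delta^2x^4$. Hence $\beta=K/F_1^2$ is analytic at $\frac12$, with $\beta(\frac12)=\frac23$.

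\smallskip
\emph{Step 5: proof of} (iii). Let $n\ge2$ and $\rho=p'/p^2$. We first note that
\begin{equation}\label{rho}
0<\rho<\tfrac13 .
\end{equation}
Indeed, consider on $[z,\frac12]$ the positive measure with density $F_4$ and an atom of mass $\delta$ at $\frac12$. By Taylor's formula, its first three moments about $z$ are $F_2$, $2F_1$ and $6F_0$. The Cauchy--Schwarz inequality gives $4F_1^2<6F_0F_2$, and $\rho=1-F_0F_2/F_1^2$.

We shall use the following observation four times.
\begin{quote}
$(*)$ Let $Z$ be smooth on $(0,\frac12)$ and tend to zero at both ends. Suppose that $Z'$ is a positive smooth multiple of a function $R$, and that $R'<0$ at every point where $Z\le0$ and $R=0$. Then $Z>0$.
\end{quote}
Otherwise $Z$ would have a nonpositive interior minimum, where $R=0$ and $R'\ge0$. In each application, $Z$ vanishes at $0$ because it contains a positive power of $t$. It vanishes at $\frac12$ because $F^2=O(x^6)$, while $p$ has a simple pole and $\beta$ is analytic.

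\smallskip
(a) \emph{We have $Y:=\Lambda-2p'>0$, that is, $\beta>2\rho$.} By \eqref{L1} and \eqref{Lp},
$$(t^{n-1}F^2Y)'=t^{n-3}F^2R,\qquad R=6p'+\tfrac32\gamma'-p\gamma-4p^2 .$$
By \eqref{L3},
$$R'=-3(Y'-2pY)+4pp'+2p'\gamma-p\gamma'.$$
Where $R=0$ we have $w(Y'-2pY)=-(n-1)Y$, and we can eliminate $\gamma$. This gives
$$R'=\frac{3(n-1)}{w}\,Y-p\,(1-3\rho)(4p'+\gamma').$$
By \eqref{rho} this is negative if $Y\le0$, so $(*)$ applies.

\smallskip
(b) \emph{We have $\beta'>0$.} Put $E=p+wp^2\rho(1-\rho)>0$. Inserting $\Lambda=p^2\beta$ in \eqref{L4} and using \eqref{Lp}, we get
$$(t^{n+2}F^2p^4\beta')'=t^nF^2p^4R,\qquad R=2\beta E-(1-\beta)\frac{\gamma'}p .$$
Eliminating $\gamma$ between \eqref{L1} and \eqref{L3} gives
$$p\gamma''-p'\gamma'=4p^2\Lambda-2\eta\Lambda'-2(n-1-2wp)p'\Lambda.$$
By \eqref{Lp} this can be written as
$$(\gamma'/p)'=-2\eta\beta'+2\beta\big(p^2\rho+\tfrac12\gamma'+wp^2\rho'\big).$$
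We also have
$$E'=p^2\big[\rho+2\rho(1-\rho)(1+wp\rho)+w(1-2\rho)\rho'\big].$$
Where $R=0$ we have $\frac12(1-\beta)\gamma'=\beta pE$, so that $\beta<1$, and the last two formulas yield
$$R'=\beta'\Big[2E+\frac{\gamma'}p+2(1-\beta)\eta\Big]-2\beta p^2(\beta-2\rho)\big[(1-\rho)(1+wp\rho)-w\rho'\big].$$
Since $p_1=p(1-\rho)$, the last bracket equals $(p_1+wp_1')/p$, which is positive by Step 3. In view of (a), $R'<0$ if $\beta'\le0$, so $(*)$ applies. In particular $\Lambda'>0$ and $\beta<\frac23$.

\smallskip
(c) \emph{We have $\eta'=3p'+wp''>0$.} By \eqref{Lp}, $\eta'=2p\eta-(n-1)p'-\frac12\gamma'$. Differentiating and using \eqref{L2}, we get
$$(t^nF^2\eta')'=t^{n-2}F^2R,\qquad R=(2\eta-\gamma)\eta-(n-1)(\Lambda-2p').$$
Suppose that $R=0$ and $\eta'\le0$ at some point. There $2\eta>\gamma$ by (a), and $p''<0$. Hence
$$R'=(4\eta-\gamma)\eta'-\gamma'\eta-(n-1)(\Lambda'-2p'')<0,$$
and $(*)$ applies.

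\smallskip
(d) \emph{We have $(p^2-\Lambda)'>0$.} By \eqref{Lp} and \eqref{L4},
$$\big(t^{n+2}F^2(p^2-\Lambda)'\big)'=2t^nF^2R,\qquad R=2p^3+wp'^2-(3p+wp')\Lambda .$$
At a point where $\Lambda'\ge2pp'$, statements (a) and (c) give
\begin{align*}
R'&\le2p'^2-2wpp'^2-5p'\Lambda-wp''(\Lambda-2p')\\
&<2p'^2-5p'\Lambda+3p'(\Lambda-2p')=-4p'^2-2p'\Lambda<0,
\end{align*}
and $(*)$ applies.

\smallskip
To conclude, note that $(wp^2)'=2p\eta$. Therefore, by (b) and (d),
$$\tilde\beta-2\beta=\frac{wp\,\beta'}{\eta}\ge0,\qquad2-\tilde\beta=\frac{2p^2(1-\beta)+w(p^2-\Lambda)'}{p\eta}>0 .$$
This proves (iii) and completes the proof of Lemma \ref{lem:profile}. \qed

\end{document}
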